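# The exact quantum limit on the violation of Kolmogorov consistency by generalized measurements

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the largest violation of Kolmogorov consistency that $n$ unread measurements with the square-root update can produce. The result covers POVMs with any number $M$ of outcomes and any sharpness, every finite dimension, and arbitrary dynamics, with or without memory. It extends both the value $1/4$ reported by Khan and Abdi for a dephasing qubit and the bound $1-1/M$ of Schild and Emary for one projective measurement. Let $\tau=(\sqrt M-1)/(\sqrt M+1)$. With no restriction on sharpness, the maximum equals the projective limit $1-M^{-n}$ if and only if $n\tau\le 1-M^{-n}$. Beyond this point, unsharp measurements outperform all projective ones. They reach the algebraic maximum $1$ if and only if $n\arcsin\tau\ge\pi/2$. For two outcomes, the advantage starts at six measurements and the violation becomes complete at ten. A qutrit achieves both, while a qubit achieves neither. We also locate the two thresholds exactly for every fixed sequence of POVMs.

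## I. Introduction

A classical system can be watched without being changed. A quantum system in general cannot, and the difference shows in the statistics of repeated measurements. In a classical stochastic process, ignoring the results of some measurements is the same as not making them:

$$
\sum_{x_1,\dots,x_n}P(y,x_n,\dots,x_1)=P(y). \tag{1}
$$

This is the Kolmogorov consistency condition. Its failure defines nonclassical processes in Refs. [2–4], and is also known as the quantum witness [5] or as signaling in time [6].

Khan and Abdi [1] proposed that the unsharpness of a positive operator-valued measure (POVM) is a resource for violating Eq. (1). They reported a maximum of $1/4$ for a dephasing qubit with one unread measurement. They left open the cases of more outcomes, more measurements, higher dimensions and non-Markovian dynamics.

Earlier bounds show no benefit from unsharpness. Schild and Emary [7] proved that the maximum for one projective measurement with $M$ outcomes is $1-1/M$. Iterating the pinching inequality [8] gives $1-M^{-n}$ for $n$ such measurements. Mandayam and Srinivas [9] showed that the fidelity disturbance of a single POVM with the square-root update is also at most $1-1/M$. Generalized measurements on a damped qubit were studied in Ref. [10], and optimal sequences of projective qubit measurements in Ref. [11].

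Maximizing over the dynamics amounts to distinguishing a measurement channel from the identity with $n$ adaptive uses. Duan, Feng and Ying [12] characterized when finitely many uses distinguish two channels perfectly. Lu, Chen and Duan [13] bounded the required number from below by adding angles, and showed that the bound is attained for a qubit without ancillas and in some other special cases. Salzmann et al. [14] found an exact threshold time for testing a Lindbladian against the identity by following the direction of a no-jump state. The possibility of perfect discrimination and the addition of angles thus come from this literature.

We obtain the exact optimum over POVMs at every finite $n$, including the range where discrimination is imperfect. We also find the exact point at which unsharpness starts to help.

Section II defines the witness, and Sec. III bounds it by a model in the plane. Section IV proves the main theorem. Section V treats fixed POVMs and qubits, and Sec. VI concludes. Two longer arguments are given in the appendices.

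## II. Measure of nonclassicality

We consider a finite-dimensional system with at least two levels, coupled to an arbitrary environment.

**Definition 1 (Process).** A process consists of a joint initial state at time $t_1$, a channel on system and environment for each interval $(t_k,t_{k+1})$, $k=1,\dots,n$, and a final measurement of the system at $t_{n+1}$ with outcome $y$.

The process is run in two ways. In the first, nothing is done at $t_1,\dots,t_n$, and $y$ has distribution $P$. In the second, a POVM $E^{(k)}=\{E^{(k)}_x\}_{x=1}^{M_k}$ is measured on the system at each $t_k$ and its outcome is discarded, and $y$ has distribution $P'$. The witness is

$$
W_Q=\frac12\sum_y|P(y)-P'(y)|=\max_Y\,[P(Y)-P'(Y)], \tag{2}
$$

where $Y$ ranges over sets of outcomes. For $n=1$ and binary $y$, this is the single-outcome witness of Ref. [1].

Any further measurements made in both runs can be absorbed into the channels, with their records kept in the environment. Equation (2) therefore covers the marginalization of any $n$ times of a longer experiment.

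### A. State update and sharpness

As in Ref. [1], we use the square-root, or Lüders, update. An unread measurement acts as

$$
\mathcal L(\rho)=\sum_xA_x\rho A_x,\qquad A_x=\sqrt{E_x}.
$$

Some such rule is needed, since an instrument that simply flips the state gives $W_Q=1$ trivially.

**Definition 2 (Sharpness).** A POVM with $M$ outcomes has sharpness at most $\eta\in(0,1]$ if $E_x\ge(1-\eta)\mathbb I/M$ for all $x$.

The value $\eta=1$ imposes no restriction. For the qubit POVM $\frac12(\mathbb I\pm\vec a\cdot\vec\sigma)$, the condition reads $|\vec a|\le\eta$.

For a real unit vector $\mathbf c$ we write $S(\mathbf c)=\sum_xc_xA_x$. In any state, $\sum_x\langle A_x\rangle^2\le\sum_x\langle A_x^2\rangle=1$. Hence $S(\mathbf c)\le\mathbb I$.

## III. Planar model for the disturbance

For $0<q\le h\le1$, let $D(q,h)$ be the complex disc with diameter $[q,h]$:

$$
D(q,h)=\{z:\ |z|^2-(q+h)\operatorname{Re}z+qh\le0\}. \tag{3}
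$$

Define

$$
\lambda(w)=\frac{1-|w|^2}{2}+\sqrt{\frac{(1-|w|^2)^2}{4}+(\operatorname{Im}w)^2}. \tag{4}
$$

Suppose $\psi$ is a unit vector and $\xi$ has length $r\le1$ and makes an angle $\alpha$ with $\psi$. On a plane containing both, $|\psi\rangle\langle\psi|-|\xi\rangle\langle\xi|$ has trace $1-r^2$ and determinant $-r^2\sin^2\alpha$. Its largest eigenvalue is therefore $\lambda(re^{i\alpha})$, and it has no other positive eigenvalue.

Given $n$ intervals $[q_k,h_k]$, we set

$$
\Omega=\max_{z_k\in D(q_k,h_k)}\lambda(z_1\cdots z_n),\qquad Q=\prod_kq_k,\qquad \tau_k=\frac{h_k-q_k}{h_k+q_k}. \tag{5}
$$

A *planar configuration* consists of unit vectors $\psi,\phi\in\mathbb R^2$ and matrices $B_k=q_ku_ku_k^T+h_kv_kv_k^T$, where each $(u_k,v_k)$ is an orthonormal basis of $\mathbb R^2$. Its *value* is

$$
(\phi\cdot\psi)^2-(\phi\cdot B_n\cdots B_1\psi)^2. \tag{6}
$$

**Lemma 1.**

(a) $\Omega$ is the largest value of a planar configuration.

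(b) $\Omega\ge1-Q^2$, with equality if and only if $\sum_k\tau_k\le1-Q^2$.

(c) $\Omega=1$ if and only if $\sum_k\arcsin\tau_k\ge\pi/2$.

(d) If all the discs coincide, the maximum in Eq. (5) is attained with all $z_k$ equal to one boundary point.

The proof is in Appendix A. The next lemma shows that the planar model bounds every quantum process.

**Lemma 2.** Suppose that for each $k$ there is a real unit vector $\mathbf c_k$ such that $S_k=\sum_xc_{k,x}A^{(k)}_x$ has its spectrum in $[q_k,h_k]$. Then every process satisfies $W_Q\le\Omega$.

*Proof.* Purify the initial state to $\psi_0$ and dilate the channels to isometries $V_k$. The unmeasured run ends in $\psi=V_n\cdots V_1\psi_0$. The measured run ends in $\rho'=\sum_{\mathbf x}|\xi_{\mathbf x}\rangle\langle\xi_{\mathbf x}|$, where

$$
\xi_{\mathbf x}=V_nA^{(n)}_{x_n}\cdots V_1A^{(1)}_{x_1}\psi_0 .
$$

Consider the combination

$$
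\xi=\sum_{\mathbf x}c_{1,x_1}\cdots c_{n,x_n}\,\xi_{\mathbf x}=V_nS_n\cdots V_1S_1\psi_0 .
$$

Its coefficients form a unit vector, so the Cauchy–Schwarz inequality gives $\rho'\ge|\xi\rangle\langle\xi|$. For any final effect $0\le G\le\mathbb I$, it follows that

$$
\operatorname{Tr}G(|\psi\rangle\langle\psi|-\rho')\le\lambda(re^{i\alpha}),
$$

where $r=\|\xi\|$ and $\alpha\in[0,\pi/2]$ is the angle between the rays of $\psi$ and $\xi$.

In the product defining $\xi$, let $S_k$ multiply the length of the vector it acts on by $r_k$ and turn it by an angle $\beta_k$. Take the expectation of $(S_k-q_k)(S_k-h_k)\le0$ in that vector. This gives

$$
r_k^2-(q_k+h_k)r_k\cos\beta_k+q_kh_k\le0 .
$$

Hence $r_ke^{i\beta}\in D(q_k,h_k)$ for all $0\le\beta\le\beta_k$.

Isometries preserve lengths and angles, and the angle between rays obeys the triangle inequality. So $r=\prod_kr_k$ and $\alpha\le\sum_k\beta_k$. Choose $\beta_k'\in[0,\beta_k]$ with sum $\alpha$. Then $re^{i\alpha}=\prod_kr_ke^{i\beta_k'}$, and so $\lambda(re^{i\alpha})\le\Omega$. ∎

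## IV. Results for optimal measurements

Let

$$
q(M,\eta)=\frac{\sqrt{1+(M-1)\eta}+(M-1)\sqrt{1-\eta}}{M}, \tag{7}
$$

so that $q(M,1)=M^{-1/2}$.

**Theorem 1.** Let the $k$th POVM have $M_k\ge2$ outcomes and sharpness at most $\eta_k$, and put $q_k=q(M_k,\eta_k)$. The maximum of the witness over all such POVMs, all dimensions and all processes is

$$
W_Q^{\max}=\max_{z_k\in D(q_k,1)}\lambda(z_1\cdots z_n). \tag{8}
$$

It is attained by a memoryless process on $1+\max_kM_k$ levels. It is also attained by a closed system with $2+\sum_k(M_k-1)$ levels.

*Proof.* **Upper bound.** Fix one measurement and drop the index $k$. Write $E_x=\eta G_x+(1-\eta)\mathbb I/M$, where $\{G_x\}$ is a POVM.

The function $s(t)=\sqrt{\eta t+(1-\eta)/M}$ is concave, so it lies above its chord on $[0,1]$. Therefore

$$
A_x=s(G_x)\ge s(0)\,\mathbb I+[s(1)-s(0)]\,G_x .
$$

Summing over $x$ gives

$$
\frac1{\sqrt M}\sum_xA_x\ge\frac{s(1)+(M-1)s(0)}{\sqrt M}\,\mathbb I=q(M,\eta)\,\mathbb I .
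$$

Lemma 2 now applies with uniform $\mathbf c_k$ and $h_k=1$.

**Optimal POVMs.** Take an optimal planar configuration from Lemma 1(a). Regard its vectors as elements of a two-dimensional subspace $L$ of the system, with projector $\Pi$.

For each $k$, choose a subspace $N_k\perp L$ of dimension $M_k-1$. Choose an orthonormal basis $|1\rangle,\dots,|M_k\rangle$ of $\mathbb Cu_k\oplus N_k$ such that $u_k=M_k^{-1/2}\sum_x|x\rangle$. Define

$$
E^{(k)}_x=\frac{\mathbb I}{M_k}+\eta_k\Big(|x\rangle\langle x|-\frac1{M_k}\sum_{x'}|x'\rangle\langle x'|\Big). \tag{9}
$$

This is a POVM of sharpness at most $\eta_k$. The operator $A^{(k)}_x$ equals $s(1)$ on $|x\rangle$ and $s(0)$ on the other basis vectors. It equals $M_k^{-1/2}$ on their orthogonal complement, which contains $v_k$. Consequently

$$
\Pi A^{(k)}_x\Pi=B_k/\sqrt{M_k}\qquad\text{for every }x. \tag{10}
$$

We prepare $\psi$ and finally test for $\phi$, an outcome with probabilities $P$ and $P'$ in the two runs.

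**Closed system.** Take the $N_k$ mutually orthogonal, with no evolution between measurements. Then $P=(\phi\cdot\psi)^2$.

Before step $k$, every branch lies in $L\oplus N_1\oplus\dots\oplus N_{k-1}$, and $A_x^{(k)}$ acts as a scalar on $N_1,\dots,N_{k-1}$. By Eq. (10), step $k$ therefore multiplies the $L$-component of the branch by $B_k/\sqrt{M_k}$. Summing over the $\prod_kM_k$ branches gives $P'=(\phi\cdot B_n\cdots B_1\psi)^2$. Thus $P-P'=\Omega$.

**Memoryless process.** Now place all the $N_k$ in one space of dimension $\max_kM_k-1$. Set $\phi_n=\phi$ and $\phi_{k-1}=B_k\phi_k$, and let $e_k\in L$ be a unit vector orthogonal to $\phi_k$. After time $t_k$, apply the channel

$$
\Lambda_k(\rho)=\Pi\rho\Pi+\operatorname{Tr}[(\mathbb I-\Pi)\rho]\,|e_k\rangle\langle e_k| .
$$

These channels fix $\psi$, so again $P=(\phi\cdot\psi)^2$. Their outputs are supported on $L$. For $\rho$ supported on $L$, Eq. (10) gives

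$$
\langle\phi_k|\Lambda_k(\mathcal L_k(\rho))|\phi_k\rangle=\langle\phi_{k-1}|\rho|\phi_{k-1}\rangle .
$$

Iterating, we find $P'=(\phi_0\cdot\psi)^2=(\phi\cdot B_n\cdots B_1\psi)^2$, as required. ∎

Equation (10) explains the effect. The optimal POVM probes $u_k$ but learns nothing about $v_k$. The part of the state that stays in $L$ is damped more along $u_k$ than along $v_k$, so it turns by an angle that does not depend on the outcome. Successive turns add up.

### A. Special cases

**1. Identical measurements.** Let $q=q(M,\eta)$ and $\tau=(1-q)/(1+q)$. By Lemma 1(d), the maximum involves one real variable:

$$
W_Q^{\max}=\max_\gamma\,\lambda\!\left[\Big(\frac{1+q}2-\frac{1-q}2e^{2i\gamma}\Big)^{n}\right]. \tag{11}
$$

Lemma 1(b,c) gives three regimes:

$$
\begin{aligned}
W_Q^{\max}&=1-q^{2n} &&\text{if } n\tau\le1-q^{2n},\\
W_Q^{\max}&=1 &&\text{if } n\arcsin\tau\ge\pi/2,\\
1-q^{2n}<W_Q^{\max}&<1 &&\text{otherwise.}
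\end{aligned} \tag{12}
$$

The optimal POVMs are unitarily equivalent. One fixed detector therefore suffices, with the rotations absorbed into the dynamics.

**2. One measurement.** Since $\tau\le1-q^2$, the first regime always applies and $W_Q^{\max}=1-q^2$. The bound $1-1/M$ of Ref. [7] thus holds for all POVMs, in line with Ref. [9].

**3. Two outcomes.** The optimal memoryless scheme measures $\frac12(\mathbb I\pm\eta J_z)$ on a spin 1. Here $\tau=\tan^2(\frac14\arcsin\eta)$. Any nonzero sharpness gives $W_Q=1$ after exactly $\lceil\pi/(2\arcsin\tau)\rceil$ measurements, which is asymptotic to $8\pi/\eta^2$ as $\eta\to0$.

**4. Closed systems.** For $M=2$ and $\eta=1$ we have $\tau=3-2\sqrt2$, so $\pi/20<\arcsin\tau<\pi/18$. Ten measurements are therefore necessary and sufficient for $W_Q=1$, and Theorem 1 realizes them in a closed system with twelve levels. Appendix B shows that no closed system with fewer levels reaches $W_Q=1$, however many two-outcome measurements are made.

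### B. Comparison with known bounds

Projective measurements give at most $1-M^{-n}$, which is always below $1$. Table I follows from Eq. (12) with $q=M^{-1/2}$. It shows when unsharp measurements pass this limit and when they reach the algebraic maximum.

**Table I.** Exact thresholds for POVMs with $M$ outcomes.

| $M$ | Least $n$ with $W_Q^{\max}>1-M^{-n}$ | Least $n$ with $W_Q^{\max}=1$ |
|---|---|---|
| 2 | 6 | 10 |
| 3 | 4 | 6 |
| 4, 5 | 3 | 5 |
| 6 to 8 | 3 | 4 |
| 9 to 33 | 2 | 3 |
| 34 or more | 2 | 2 |

## V. Fixed generalized measurements

We now fix the POVMs and optimize only the process. Let $W_Q^*$ be the resulting supremum.

To a POVM we associate the compact convex set

$$
\mathcal C=\{(\operatorname{Tr}\sigma A_x)_x:\ \sigma\text{ a state}\}\subset\mathbb R^M .
$$

It does not contain the origin, because $\sum_xA_x\ge\sum_xA_x^2=\mathbb I$. We extract two sets of parameters from it.

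First, let $\mathbf f$ be the point of $\mathcal C$ nearest to the origin, and put $q=\|\mathbf f\|$ and $\mathbf c=\mathbf f/q$. Thus

$$
q^2=\min_\sigma\sum_x(\operatorname{Tr}\sigma\sqrt{E_x})^2
$$

is the worst-case entanglement fidelity of $\mathcal L$. By convexity, $\mathbf c\cdot\mathbf g\ge q$ for all $\mathbf g\in\mathcal C$, so $q$ is the smallest eigenvalue of $S(\mathbf c)$. Let $h$ be its largest eigenvalue, and put $\tau=(h-q)/(h+q)$.

Second, let $\kappa\in(0,1]$ be the smallest positive number for which $\mathcal C$ meets $\kappa\,\mathcal C$. Put $\theta=\arcsin[(1-\kappa)/(1+\kappa)]$.

**Theorem 2.** For any POVMs $E^{(1)},\dots,E^{(n)}$:

(a) $W_Q^*\ge1-\prod_kq_k^2$, with equality if and only if $\sum_k\tau_k\le1-\prod_kq_k^2$.

(b) $W_Q^*=1$ if and only if $\sum_k\theta_k\ge\pi/2$, and the value $1$ is then attained.

The value in (a) is what independent probes of the $n$ measurements achieve. Part (a) thus decides exactly when a collective strategy does better. The necessity in (b) is essentially the angle bound of Ref. [13], and the theorem shows that it is tight for all Lüders channels.

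*Proof.* **A family of processes.** Take any $\mathbf f_k,\mathbf g_k\in\mathcal C_k$, any orthonormal bases $(u_k,v_k)$ of $\mathbb R^2$, and unit vectors $\psi,\phi\in\mathbb R^2$. Let $|\sigma_k\rangle$ and $|\sigma_k'\rangle$ purify states that give $\mathbf f_k$ and $\mathbf g_k$. Define isometries by

$$
J_ku_k=|\sigma_k\rangle|0\rangle,\qquad J_kv_k=|\sigma'_k\rangle|1\rangle,
$$

where the purifying system and the extra qubit belong to the environment. Then

$$
J_k^\dagger A^{(k)}_xJ_k=f_{k,x}u_ku_k^T+g_{k,x}v_kv_k^T=:B_{k,x}.
$$

Start in $J_1\psi$. After each $t_k$ with $k<n$, test whether the state lies in the range of $J_k$. If it does, apply $J_{k+1}J_k^\dagger$. If not, raise a permanent flag in the environment. After $t_n$, test for $J_n\phi$ with the flag down, and write the answer into the system. The answer "yes" has probabilities

$$
P=(\phi\cdot\psi)^2,\qquad P'=\sum_{\mathbf x}(\phi\cdot B_{n,x_n}\cdots B_{1,x_1}\psi)^2 . \tag{13}
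$$

**Part (a).** Take $\mathbf f_k=q_k\mathbf c_k$ and $u_k=\phi=\psi$. Then $P-P'=1-Q^2$. If $\sum_k\tau_k\le1-Q^2$, Lemmas 2 and 1(b) show that this is optimal.

Suppose instead that $\sum_k\tau_k>1-Q^2$. Appendix A gives planar configurations with $u_k=\psi+O(\epsilon)$, $\phi=\psi+O(\epsilon)$ and value at least $1-Q^2+C\epsilon^2$, where $C>0$.

Let $\mathbf g_k$ come from a top eigenvector of $S(\mathbf c_k)$. Then $\mathbf g_k=h_k\mathbf c_k+\mathbf d_k$ with $\mathbf d_k\perp\mathbf c_k$, and

$$
B_{k,x}=c_{k,x}B_k+d_{k,x}v_kv_k^T .
$$

By orthogonality, Eq. (13) becomes

$$
P'=\sum_{I\subseteq\{1,\dots,n\}}\Big(\prod_{k\in I}\|\mathbf d_k\|^2\Big)\,(\phi\cdot X_n^I\cdots X_1^I\psi)^2,
$$

where $X_k^I=v_kv_k^T$ for $k\in I$ and $X^I_k=B_k$ otherwise.

If $I$ is nonempty, with least element $i$ and greatest element $j$, the amplitude contains the two factors $v_i\cdot B_{i-1}\cdots B_1\psi$ and $\phi\cdot B_n\cdots B_{j+1}v_j$. Each is $O(\epsilon)$. These terms therefore contribute $O(\epsilon^4)$ to $P'$, and $P-P'>1-Q^2$ for small $\epsilon\ne0$.

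**Part (b).** Choose points of $\mathcal C_k$ with $\mathbf f_k=\kappa_k\mathbf g_k$. Then $B_{k,x}=(g_{k,x}/\|\mathbf g_k\|)B_k$, where $B_k$ has eigenvalues $\kappa_k\|\mathbf g_k\|$ and $\|\mathbf g_k\|$. So $P-P'$ equals the planar value (6) for these eigenvalues. By Lemma 1(a,c), it can be made equal to $1$ when $\sum_k\theta_k\ge\pi/2$.

Conversely, suppose $\sum_k\theta_k<\pi/2$. Choose $0<\kappa'_k<\kappa_k$ such that still

$$
\sum_k\arcsin\frac{1-\kappa'_k}{1+\kappa'_k}<\frac\pi2 .
$$

The compact convex sets $\mathcal C_k$ and $\kappa'_k\mathcal C_k$ are disjoint. A separating hyperplane gives a unit vector $\mathbf c$ for which the smallest eigenvalue of $S(\mathbf c)$ exceeds $\kappa'_k$ times the largest. Since $\kappa'_k<1$, both eigenvalues are positive. Lemmas 2 and 1(c) then give $W_Q^*<1$. ∎

### A. Projective measurements and qubits

Suppose some $\mathbf f\in\mathcal C$ satisfies $\sum_xf_xA_x=\mu\mathbb I$. Then $\mathbf f\cdot\mathbf g=\mu$ for all $\mathbf g\in\mathcal C$. Hence $\mathbf f$ is the nearest point, $q^2=\mu$ and $\tau=0$.

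For a projective measurement with $M$ nonzero projectors, take $f_x=1/M$. Theorem 2(a) gives exactly $1-M^{-n}$, the benchmark used in Table I.

For any qubit POVM, take $\sigma=\mathbb I/2$ and use the identity $(\operatorname{Tr}A)A=A^2+(\det A)\mathbb I$. We obtain

$$
W_Q^*=1-\prod_{k=1}^n\frac{1+\sum_x\sqrt{\det E_x^{(k)}}}{2}\le1-2^{-n}. \tag{14}
$$

Unsharpness therefore never helps a qubit, whatever its environment. The three levels used in Theorem 1 for two outcomes are the fewest that allow an advantage.

The model of Ref. [1] can be solved directly. It measures $\frac12(\mathbb I\pm\vec a\cdot\vec\sigma)$ twice, with dephasing by a factor $\chi\in[0,1]$ in between. Let $\vec r_\perp$ be the part of the initial Bloch vector orthogonal to $\vec a$. The first measurement multiplies it by $\sqrt{1-|\vec a|^2}$, and dephasing acts as $\chi\mathbb I+(1-\chi)\hat z\hat z^T$. Hence

$$
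W_Q=\tfrac12(1-\chi)\big(1-\sqrt{1-|\vec a|^2}\big)\,|a_z\,(\vec r_\perp)_z| . \tag{15}
$$

The maximum is indeed $1/4$, but it requires a sharp measurement tilted by $45^\circ$. Equation (15) corrects the expression in Ref. [1], which peaks at $a_z=0$, where the witness in fact vanishes.

## VI. Discussion and Conclusion

We have found the exact quantum limit on the violation of Kolmogorov consistency by Lüders measurements.

First, the limit is given by Eq. (8) for any number of measurements, any numbers of outcomes and any sharpness. Memory in the environment does not raise it, since a memoryless process already attains it.

Second, unsharpness is a resource, but only in several steps and beyond two levels. Under the exact conditions of Eq. (12), it first exceeds the projective limit and then turns a certain event into an impossible one.

Third, both thresholds are determined for every fixed sequence of POVMs by Theorem 2.

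Two questions remain open. For a general fixed POVM, we have only bounds on $W_Q^*$ between the two thresholds. We have also not found the smallest closed system that reaches $W_Q=1$ when more than two outcomes are allowed.

## Appendix A: Proof of Lemma 1

The largest angle through which a positive matrix can turn a vector is classical [15], as is the generation of rotations by products of positive matrices (see Ref. [16]). Here we must track the length along with the angle.

### 1. Planar configurations

Identify $\mathbb R^2$ with $\mathbb C$ and take $\psi=1$. If $u_k$ makes an angle $\gamma_k$ with the vector on which $B_k$ acts, then $B_k$ multiplies that vector by

$$
z_k=\frac{q_k+h_k}2-\frac{h_k-q_k}2e^{2i\gamma_k}. \tag{A1}
$$

As $\gamma_k$ varies, $z_k$ traces the boundary of $D(q_k,h_k)$. With $w=z_1\cdots z_n$, maximizing Eq. (6) over $\phi$ gives

$$
\max_\phi\,[(\phi\cdot\psi)^2-(\phi\cdot w)^2]=\lambda(w).
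$$

This formula also shows that $\lambda(w)$ does not decrease when $w$ is scaled toward zero. Each $z_k$ in Eq. (5) can therefore be moved radially to the boundary of its disc. This proves (a).

### 2. The first threshold

The choice $z_k=q_k$ gives $\Omega\ge1-Q^2$. If $Q=1$, every disc is the point $1$ and (b) is trivial. Assume $Q<1$, and put $T=\sum_k\tau_k$.

The number $\lambda(w)$ is the larger root of

$$
p_w(t)=t^2-(1-|w|^2)t-(\operatorname{Im}w)^2,
$$

and the other root lies in $[-1,0]$. So $\lambda(w)\le1-Q^2$ if and only if

$$
p_w(1-Q^2)=(1-Q^2)(|w|^2-Q^2)-(\operatorname{Im}w)^2\ge0 . \tag{A2}
$$

*Sufficiency.* We use an estimate of the type found in Julia's lemma. With $\zeta_k=q_k/z_k$, Eq. (3) is equivalent to

$$
|1-\zeta_k|^2\le\tau_k(1-|\zeta_k|^2),\qquad|\zeta_k|\le1 .
$$

Let $Z=\prod_k\zeta_k=Q/w$. Then $1-Z=\sum_k\zeta_1\cdots\zeta_{k-1}(1-\zeta_k)$. The Cauchy–Schwarz inequality and a telescoping sum give

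$$
|1-Z|^2\le T\sum_k|\zeta_1\cdots\zeta_{k-1}|^2(1-|\zeta_k|^2)=T(1-|Z|^2).
$$

Multiplying by $|w|^2$, we obtain

$$
(\operatorname{Im}w)^2\le|w-Q|^2\le T(|w|^2-Q^2).
$$

Since $|w|\ge Q$, Eq. (A2) holds whenever $T\le1-Q^2$.

*Necessity.* Take $\gamma_k=\epsilon q_k/(q_k+h_k)$ in Eq. (A1). Then

$$
|z_k|^2=q_k^2\,[1+\tau_k\epsilon^2+O(\epsilon^4)],\qquad\arg z_k=-\tau_k\epsilon+O(\epsilon^3),
$$

and therefore

$$
p_w(1-Q^2)=Q^2\,T\,(1-Q^2-T)\,\epsilon^2+O(\epsilon^4).
$$

If $T>1-Q^2$, this is negative for small $\epsilon\neq0$. It follows that $\lambda(w)\ge1-Q^2+C\epsilon^2$ for some $C>0$, which proves (b).

In this configuration $u_k=\psi+O(\epsilon)$. The optimal $\phi$ is the top eigenvector of $(1-Q^2)\psi\psi^T+O(\epsilon)$, so it can be chosen as $\psi+O(\epsilon)$. These are the configurations used in Theorem 2(a).

### 3. The second threshold and identical discs

Write $z=\sqrt{qh}\,e^{s+i\beta}$ with $|\beta|<\pi/2$. Equation (3) becomes

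$$
2\sqrt{qh}\,\cosh s\le(q+h)\cos\beta . \tag{A3}
$$

The possible arguments thus fill the interval $|\beta|\le\arcsin\tau$. Since $p_w(1)=(\operatorname{Re}w)^2$, we have $\lambda(w)=1$ exactly when $w$ is purely imaginary. This can be arranged if and only if $\sum_k\arcsin\tau_k\ge\pi/2$, which proves (c).

The region (A3) is convex in $(s,\beta)$. The geometric mean of $n$ points of one disc therefore lies in that disc, and its $n$th power equals their product. Moving it radially to the boundary proves (d). ∎

## Appendix B: A closed system needs twelve levels

Suppose that a closed $d$-level system reaches $W_Q=1$ with two-outcome POVMs. Absorb the unitary evolution into the measurements. Let $R_k$ be the support of the state after $k$ unread measurements, with projector $\Pi_k$, and fix a unit vector $\psi\in R_0$. Since $W_Q=1$, we have $\psi\perp R_n$.

The space $R_k=\sum_xA^{(k)}_xR_{k-1}$ contains $S_kR_{k-1}$, where $S_k=(A_1^{(k)}+A_2^{(k)})/\sqrt2$ has its spectrum in $[2^{-1/2},1]$. By the proof of Lemma 2 and Eq. (A3), $S_k$ turns any vector by at most $\arcsin(3-2\sqrt2)<\pi/18$.

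The angle between $\psi$ and $R_k$ therefore grows by less than $\pi/18$ per step. It goes from $0$ to $\pi/2$, so $R_k\ne R_{k-1}$ for at least ten values of $k$.

We claim that each such step raises the dimension. Since $S_k$ is invertible, $\dim R_k\ge\dim R_{k-1}$. Suppose the dimensions are equal. The operator $\mathcal L_k(\Pi_{k-1})\le\mathbb I$ is supported on $R_k$ and has trace $\dim R_k$, so it equals $\Pi_k$.

With respect to the Hilbert–Schmidt inner product, $\mathcal L_k$ is positive semidefinite because its Kraus operators are. Its eigenvalues are at most $1$ because it is a unital channel. It preserves the Hilbert–Schmidt norm of $\Pi_{k-1}$, so it must fix $\Pi_{k-1}$. Hence $R_k=R_{k-1}$, which proves the claim.

It follows that $\dim R_n\ge11$. Since $\psi\perp R_n$, we conclude that $d\ge12$. ∎
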